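\documentclass{amsart}
\usepackage{amssymb}

\title[Compressed formulas for Macdonald and Jack polynomials]{Compressed Formulas for Macdonald and Jack Polynomials in the Hall-Littlewood and Power Sum Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Des}{{\rm Des}}
\newcommand{\maj}{{\rm maj}}
\newcommand{\inv}{{\rm inv}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\type}{{\rm type}}
\newcommand{\arm}{{\rm arm}}
\newcommand{\leg}{{\rm leg}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hQ}{\widehat{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
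\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Lenart showed that the terms of the Ram-Yip formula for type $A$ Macdonald polynomials can be collected into classes whose sums are products. We apply this idea, called compression, to two changes of basis. First, we expand every integral form Macdonald polynomial in Hall-Littlewood polynomials, as a sum of products of binomials indexed by standard tableaux. This proves Bhattacharya's conjecture that the normalized integral forms are Hall-Littlewood positive. Second, we prove Hanlon's 1988 conjecture on Jack polynomials and Young symmetrizers for all rectangular shapes, and for rectangles with a lengthened first row or first column. We do not settle Hanlon's conjecture for the other shapes.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The integral forms $J_\lambda(X;q,t)$ of the Macdonald polynomials \cite{mac} become Hall-Littlewood polynomials at $q=0$, multiples of Schur functions at $q=t$, and Jack polynomials $J_\lambda^{(\alpha)}$ in a limit. Their monomial expansion is well understood. Haglund, Haiman and Loehr \cite{hhl} wrote it as a sum of products of $|\lambda|$ binomials, extending the formula of Knop and Sahi \cite{ks} for Jack polynomials. Less is known in other bases. Haglund conjectured that $J_\lambda(X;q,q^k)/(1-q)^{|\lambda|}$ is Schur positive; see \cite{hkoy} for hooks and two-column shapes. Bhattacharya proposed a companion conjecture for the Hall-Littlewood basis: for all $k\ge1$,
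\begin{equation}\label{bconj}
\frac{J_\lambda(X;t^k,t)}{(1-t)^{|\lambda|}}\in\sum_\mu\Z_{\ge0}[t]\,P_\mu(X;t)\,.
\end{equation}
It is recorded in \cite[Conjecture 1.5]{bdht}, where it is checked by computer for $|\lambda|\le14$ and $k\le10$. The case $k=1$ follows from the positivity of the Kostka-Foulkes polynomials. In the power sum basis there is an older problem. Hanlon \cite{han} conjectured that $J_\lambda^{(\alpha)}$ is obtained by weighting the terms of a Young symmetrizer with powers of $\alpha$, and he proved this for shapes with two columns.

The closest earlier work is the following. Haglund and Wilson \cite{hw} expressed $J_\lambda$ as a signed combination of chromatic quasisymmetric functions, and deduced signed Schur and power sum expansions. Gagnon \cite{gag} realized chromatic quasisymmetric functions by unipotent matrices over a finite field, and a Hall-Littlewood expansion of these functions was given by Griffin, Mellit, Romero, Weigl and Wen \cite{gmrww}. Mellit \cite{mel} obtained the modified Macdonald polynomials from an infinite count of nilpotent matrices over a power series ring. Ben Dali and Do{\l}\k{e}ga \cite{bd} expanded Jack polynomials in power sums using maps that need not be orientable, whereas the terms of a Young symmetrizer correspond to orientable ones.

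In this paper we approach both conjectures by \emph{compression}. This method is due to Lenart \cite{len,lenabs}, who mapped the alcove walks of Ram and Yip \cite{ry} to fillings, and showed that the sum over each fiber is a single product. We start instead from a finite sum over nilpotent operators, and we map each operator to a standard tableau. The sum over a fiber is again a product, and the signs of the Haglund-Wilson expansion cancel inside each factor. The result is a rule for the product of $J_\lambda$ with any Hall-Littlewood polynomial. It proves (\ref{bconj}) for all $\lambda$ and $k$, together with the analogous statement on every curve $(q,t)=(s^a,s^b)$.

For Hanlon's conjecture, we compress the Knop-Sahi formula by forgetting the order of the entries in each column. For the shapes that we treat, the resulting power sum expansion has so few terms that it can be bounded by the Young symmetrizer. As far as we know, these are the first cases of the conjecture that contain arbitrarily large squares.

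The paper is organized as follows. Sections \ref{sechl} and \ref{secjack} state the two results. Section \ref{prelim} collects the known formulas that we use. Section \ref{comphl} proves the Hall-Littlewood expansion, and Section \ref{compjack} proves the result on Jack polynomials.

\section{Macdonald polynomials in the Hall-Littlewood basis}\label{sechl}

Let $\lambda$ be a partition of $n$, drawn in English style, and let $(i,j)$ be the cell in row $i$ and column $j$. We set $\arm(i,j):=\lambda_i-j$, $\leg(i,j):=\lambda_j'-i$, and $n(\lambda):=\sum_i(i-1)\lambda_i$. We write $P_\mu=P_\mu(X;t)$ and $Q_\mu=b_\mu P_\mu$ for the Hall-Littlewood polynomials. Here $b_\mu:=\prod_{i\ge1}\prod_{k=1}^{m_i}(1-t^k)$, where $m_i$ is the multiplicity of $i$ in $\mu$.

We number the cells of $\lambda$ by $1,\ldots,n$, taking the columns from the rightmost one to the leftmost one, and going down each column. A cell is identified with its number. For $v=(i,j)$, let
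\[W(v):=\{(k,j)\::\:k<i\}\cup\{(k,j+1)\in\lambda\::\:k>i\}\,.\]
If $(i,j+1)\in\lambda$, we denote this cell by $v^*$, and we set
\[z_v:=q^{\arm(v)}\,t^{\leg(v^*)}\,.\]
Any condition involving $v^*$ is understood to be false when $v^*$ does not exist.

\begin{definition}
Let $\nu$ be a partition. A standard tableau $T$ with entries $1,\ldots,n$ and skew shape $\mu(T)/\nu$ is \emph{admissible} if no entry $v$ lies in the same row as an element of $W(v)$. Let ${\mathcal T}(\lambda,\nu)$ be the set of these tableaux, with arbitrary outer shape $\mu(T)$.
\end{definition}

Given such a tableau, let $c(v)$ be the column containing $v$. Let $T_{<v}$ be the diagram formed by $\nu$ and the entries smaller than $v$. A nonempty row of $T_{<v}$ is called \emph{free} if it contains no element of $W(v)$. Let $r(v)$ be the number of free rows of $T_{<v}$ of length at least $c(v)$. If $c(v)>1$, let $d(v)$ be the number of those of length $c(v)-1$. We have $d(v)\ge1$, because the row that receives $v$ is free.

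\begin{definition}\label{defwt}
Let $\Des(T):=\{v\::\:c(v^*)\ge c(v)\}$, and
\[\maj(T):=\sum_{v\in\Des(T)}\arm(v)\,,\qquad \inv(T):=\sum_{v=1}^n r(v)+\sum_{v\in\Des(T)}\leg(v^*)\,.\]
Let $\varepsilon(v):=1$ if $c(v^*)=c(v)-1$, and $\varepsilon(v):=0$ otherwise. The \emph{weight} of $T$ is
\[\wt(T):=q^{\maj(T)}\,t^{\inv(T)}\prod_{v\::\:c(v)>1}\left(1-t^{d(v)}z_v^{\varepsilon(v)}\right)\,.\]
\end{definition}

Our main result is the following.

\begin{theorem}\label{mainthm}
For all partitions $\lambda$ and $\nu$, we have
\begin{equation}\label{mainform}
J_\lambda(X;q,t)\,Q_\nu(X;t)=\sum_{T\in{\mathcal T}(\lambda,\nu)}t^{n(\lambda)+n(\nu)-n(\mu(T))}\,\wt(T)\,Q_{\mu(T)}(X;t)\,.
\end{equation}
\end{theorem}

\begin{corollary}\label{maincor}
Let $a\ge0$ and $b\ge1$ be integers. For all $\lambda$ and $\nu$, we have
\[\frac{J_\lambda(X;s^a,s^b)\,Q_\nu(X;s^b)}{(1-s)^{|\lambda|+\ell(\nu)}}\in\sum_\mu\Z_{\ge0}[s]\,P_\mu(X;s^b)\,.\]
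In particular, Bhattacharya's conjecture {\rm (\ref{bconj})} is true.
\end{corollary}

\begin{proof}
A tableau of shape $\mu/\nu$ has $\ell(\mu)-\ell(\nu)$ entries in the first column, and $b_\mu$ has $\ell(\mu)$ factors. So its contribution to the coefficient of $P_\mu$ in (\ref{mainform}) is a Laurent monomial times exactly $n+\ell(\nu)$ binomials $1-q^it^j$, with $i\ge0$ and $j\ge1$. After the specialization, each binomial divided by $1-s$ has nonnegative coefficients. No negative power of $s$ occurs, because $J_\lambda$ has coefficients in $\Z[q,t]$ and the $P_\mu$ form a $\Z[t]$-basis. For (\ref{bconj}), take $\nu=\emptyset$, $a=k$, and $b=1$.
\end{proof}

\begin{example}
Let $\lambda=(2,2)$ and $\nu=\emptyset$. Then $W(v)=\{v-1\}$ for $v>1$, while $3^*=1$, $4^*=2$, $z_3=qt$, and $z_4=q$. There are four admissible tableaux, which we list by rows:
\[\begin{array}{c|cccc}
T&13/24&13/2/4&14/2/3&1/2/3/4\\ \hline
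\wt(T)&(1-qt^2)(1-qt)&qt(1-qt^2)&qt^2(1-qt^2)&q^2t^4
\end{array}\]
Hence $J_{22}=(1-qt)(1-qt^2)\,Q_{22}+q(1+t)(1-qt^2)\,Q_{211}+q^2\,Q_{1111}$.
\end{example}

\begin{remarks}
(1) At $q=0$, only the tableaux with $\Des(T)=\emptyset$ contribute, and (\ref{mainform}) is a rule for the product $Q_\lambda Q_\nu$. At $q=t$ and $\nu=\emptyset$, it is a hook formula for the Kostka-Foulkes polynomials:
\[K_{\lambda\mu}(t)=\frac{t^{n(\lambda)-n(\mu)}\,b_\mu}{\prod_{v\in\lambda}(1-t^{\arm(v)+\leg(v)+1})}\sum_{T\::\:\mu(T)=\mu}\wt(T)|_{q=t}\,.\]

(2) The case $\nu=\emptyset$, $a=1$ of Corollary \ref{maincor} would also follow from Haglund's conjecture, since Schur functions are Hall-Littlewood positive. We do not prove that conjecture.
\end{remarks}

\section{Jack polynomials and Young symmetrizers}\label{secjack}

Let $R(\lambda)$ and $C(\lambda)$ be the groups of permutations of the cells of $\lambda$ that preserve the rows and the columns, respectively. For a permutation $g$, let $p_g$ be the power sum indexed by its cycle type. The character of the Young symmetrizer gives the classical identity (see \cite{han})
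\begin{equation}\label{young}
J_\lambda^{(1)}=\sum_{\sigma\in R(\lambda),\;\tau\in C(\lambda)}\sgn(\tau)\,p_{\sigma\tau}\,.
\end{equation}
Hanlon conjectured that, for every $\lambda$, there is a function $f\::\:R(\lambda)\times C(\lambda)\rightarrow\Z_{\ge0}$ such that
\begin{equation}\label{hanlon}
J_\lambda^{(\alpha)}=\sum_{\sigma\in R(\lambda),\;\tau\in C(\lambda)}\alpha^{f(\sigma,\tau)}\,\sgn(\tau)\,p_{\sigma\tau}\,.
\end{equation}

\begin{theorem}\label{jackthm}
Hanlon's conjecture holds for the partitions $(m^h,1^a)$ and $(m+a,m^{h-1})$, for all $m,h\ge1$ and $a\ge0$.
\end{theorem}

\section{Fillings and nilpotent operators}\label{prelim}

\subsection{The Haglund-Haiman-Loehr and Knop-Sahi formulas}

For $v=(i,j)$, let
\[m(v):=\min(i,\lambda_{j+1}')+\sum_{k>j+1}\lambda_k'\,.\]
The following facts are immediate from the numbering of the cells.
\begin{enumerate}
\item[(i)] We have $W(v)=\{m(v)+1,\ldots,v-1\}$, and $m(v)$ is weakly increasing in $v$.
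\item[(ii)] If $v^*$ exists, then $v^*=m(v)$, and $m(u)<m(v)$ for all $u<v$.
\end{enumerate}

A filling $\phi\::\:\lambda\rightarrow[L]:=\{1,\ldots,L\}$ is \emph{non-attacking} if $\phi(u)\ne\phi(v)$ whenever $u\in W(v)$. By (i), such a filling is injective on each $W(v)$. Let
\[e_v(\phi):=|\{u\in W(v)\::\:\phi(u)<\phi(v)\}|\,,\qquad
\gamma_v(\phi):=\begin{cases}(1-t)z_v&\mbox{if $\phi(v^*)<\phi(v)$,}\\ 1-tz_v&\mbox{if $\phi(v^*)=\phi(v)$,}\\ 1-t&\mbox{otherwise.}\end{cases}\]
We write $x^\phi:=\prod_v x_{\phi(v)}$.

\begin{theorem}{\rm \cite{hhl,ks}}
In the variables $x_1,\ldots,x_L$, we have
\begin{align}
J_\lambda(X;q,t)&=t^{n(\lambda)}\sum_\phi x^\phi\prod_{v=1}^n t^{-e_v(\phi)}\,\gamma_v(\phi)\,,\label{hhl}\\
J_\lambda^{(\alpha)}(X)&=\sum_\phi x^\phi\prod_{v\::\:\phi(v^*)=\phi(v)}\bigl(\alpha\,\arm(v)+\leg(v^*)+1\bigr)\,,\label{ks}
\end{align}
where both sums are over the non-attacking fillings.
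\end{theorem}

Formula (\ref{hhl}) is \cite[Proposition 8.1]{hhl}, with the diagram transposed and the order of the alphabet reversed. The reversal is allowed because $J_\lambda$ is symmetric. Formula (\ref{ks}) results from it by setting $q=t^\alpha$, dividing by $(1-t)^n$, and letting $t\to1$.

\subsection{Hall-Littlewood polynomials}

We set $\hQ_\mu:=t^{-n(\mu)}Q_\mu$. In $L$ variables, the $P_\mu$ with $\ell(\mu)\le L$ are linearly independent, and the others vanish. If $\mu$ has $L$ distinct positive parts, then $b_\mu=(1-t)^L$ and
\begin{equation}\label{symm}
P_\mu(x_1,\ldots,x_L;t)=\sum_{w\in S_L}w\Bigl(x^\mu\prod_{i<j}\frac{x_i-tx_j}{x_i-x_j}\Bigr)\,;
\end{equation}
see \cite[III.2]{mac}.

\subsection{The Hall algebra}

Let $\F$ be a finite field, and let $t=1/|\F|$. The \emph{type} of a nilpotent operator $N$ over $\F$ is the partition $\mu$ formed by the sizes of its Jordan blocks. The rank of $N^j$ is $\sum_{i>j}\mu_i'$, and the type of an invariant subspace is contained in $\mu$. The next statement is a standard form of Hall's theorem.

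\begin{proposition}\label{hall}
Let $N_0$ and $N'$ be nilpotent matrices of types $\nu$ and $\kappa$. Then $\hQ_\nu\hQ_\kappa$ is the average of $\hQ_{\type(N)}$ over all block matrices $N=\left(\begin{smallmatrix}N_0&B\\0&N'\end{smallmatrix}\right)$.
\end{proposition}

\begin{proof}
For an operator of type $\mu$, let $a_\mu$ be the order of its centralizer in the general linear group. Let $g^\mu_{\kappa\nu}$ be the number of its invariant subspaces of type $\nu$ with quotient of type $\kappa$. Counting the pairs (operator, subspace) in two ways shows that the proportion of matrices $B$ giving type $\mu$ is $g^\mu_{\kappa\nu}a_\kappa a_\nu/a_\mu$. By \cite[III (3.4)]{mac}, the numbers $g^\mu_{\kappa\nu}$ are the structure constants of the basis $t^{n(\mu)}P_\mu$. By \cite[II (1.6)]{mac}, we have $a_\mu t^{n(\mu)}P_\mu=t^{-|\mu|}\hQ_\mu$.
\end{proof}

\section{Compressing a sum over nilpotent operators}\label{comphl}

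In this section we fix $\lambda$, $\nu$, and a finite field $\F$. We put $t=1/|\F|$ and keep $q$ as an indeterminate.

Let $V_0$ be a vector space over $\F$ with a nilpotent operator $N_0$ of type $\nu$, and let $V_v:=V_0\oplus\F e_1\oplus\cdots\oplus\F e_v$. We denote by ${\mathcal N}(\lambda,\nu)$ the set of operators $N$ on $V_n$ that extend $N_0$ and satisfy $Ne_v\in V_{m(v)}$ for all $v$. These operators are nilpotent, and they preserve each $V_v$.

Let $U_k$ be the uniform probability distribution on $V_k$, extended by zero. We define a function of total mass $1$ on $V_{m(v)}$ by
\begin{equation}\label{omega}
\omega_v:=\begin{cases}\dfrac{1-tz_v}{1-t}\,U_{m(v)}-\dfrac{t-tz_v}{1-t}\,U_{m(v)-1}&\mbox{if $v^*$ exists,}\\[2mm] U_{m(v)}&\mbox{otherwise.}\end{cases}
\end{equation}
The two terms play the role of the signed choices of edges in \cite{hw}. The weight of an operator is $\omega(N):=\prod_v\omega_v(Ne_v)$. The sum that we will compress is
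\[\Sigma(\lambda,\nu):=\sum_{N\in{\mathcal N}(\lambda,\nu)}\omega(N)\,\hQ_{\type(N)}\,.\]
Each $\omega_v$ is invariant under translation by $V_0$. So $\omega(N)$ is $|V_0|^{-n}$ times the weight of the operator in ${\mathcal N}(\lambda,\emptyset)$ that $N$ induces on $V_n/V_0$. Proposition \ref{hall} therefore gives
\begin{equation}\label{mult}
\Sigma(\lambda,\nu)=\Sigma(\lambda,\emptyset)\,\hQ_\nu\,.
\end{equation}

\begin{definition}
The \emph{tableau map} sends $N\in{\mathcal N}(\lambda,\nu)$ to the standard tableau $T(N)$ in which $\nu$ and the entries $1,\ldots,v$ form the type of $N|_{V_v}$, for each $v$.
\end{definition}

The following lemma describes one step in the growth of $T(N)$. For $U=V$, it is the well-known rule for random triangular matrices \cite{bor}.

\begin{lemma}\label{step}
Let $N$ be a nilpotent operator of type $\mu$ on $V$, and let $U\supseteq NV$ be a subspace of type $\kappa$. Then $\mu/\kappa$ is a vertical strip. Extend $N$ to $V\oplus\F e$ by choosing $Ne$ uniformly in $U$, and let $j\ge1$. The new cell of the type lies in a column $\le j$ with probability $t^r$, where $r$ is the number of rows of $\mu$ of length at least $j$ that do not meet $\mu/\kappa$.
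\end{lemma}

\begin{proof}
The type of $NV$ has parts $\mu_i-1$. The inclusions $NV\subseteq U\subseteq V$ thus give $\mu_i-1\le\kappa_i\le\mu_i$.

Put $x:=Ne$. The new cell lies in a column $\le j$ exactly when the rank of $N^j$ does not increase, that is, when $N^{j-1}x\in N^jV$. The vector $N^{j-1}x$ is uniform in $N^{j-1}U$, which contains $N^jV$. So the probability is $t^r$ with
\[r=\sum_{i\ge j}\kappa_i'-\sum_{i>j}\mu_i'=\mu_j'-\sum_{i\ge j}(\mu_i'-\kappa_i')\,.\]
Since $\mu/\kappa$ is a vertical strip, the last sum counts the rows of length at least $j$ that meet it.
\end{proof}

\begin{theorem}\label{compress}
The tableau map takes values in ${\mathcal T}(\lambda,\nu)$. For every $T\in{\mathcal T}(\lambda,\nu)$, we have the compression formula
\[\sum_{N\::\:T(N)=T}\omega(N)=\wt(T)\,.\]
\end{theorem}

\begin{proof}
By (i), we have $NV_v\subseteq V_{m(v)}$. Lemma \ref{step} then shows that the entries in $W(v)\cup\{v\}$ form a vertical strip. So $T(N)$ is admissible.

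Now fix $T$, and choose the vectors $Ne_1,\ldots,Ne_n$ one at a time. Suppose that $N$ has been chosen on $V_{v-1}$ in agreement with $T$. Let $F(j)$ be the total $\omega_v$-mass of the vectors $Ne_v$ that put the entry $v$ in a column $\le j$, so that $F(0)=0$. For $j\ge1$, let $r_j$ be the number of free rows of $T_{<v}$ of length at least $j$. We claim that
\begin{equation}\label{cdf}
F(j)=\begin{cases}t^{r_j}z_v&\mbox{if $c(v^*)\ge j$,}\\ t^{r_j}&\mbox{otherwise.}\end{cases}
\end{equation}

Lemma \ref{step}, applied to $V=V_{v-1}$ and $U=V_{m(v)}$, gives the probability $t^{r_j}$. This proves the claim if $v^*$ does not exist. If it exists, then by (ii) the lemma also applies to $U=V_{m(v)-1}$, and the vertical strip is $W(v)\cup\{v^*\}$. In particular, $v^*$ ends a free row of $T_{<v}$, whose length is $c(v^*)$. The probability for this second subspace is $t^{r_j-1}$ if $c(v^*)\ge j$, and $t^{r_j}$ otherwise. The claim now follows from (\ref{omega}) and the identities
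\[\frac{1-tz_v}{1-t}-\frac{t-tz_v}{1-t}\,t^{-1}=z_v\,,\qquad \frac{1-tz_v}{1-t}-\frac{t-tz_v}{1-t}=1\,.\]

By (\ref{cdf}), the mass $F(c(v))-F(c(v)-1)$ of the choices that agree with $T$ depends only on $T$, and not on the earlier vectors. Hence the sum over the fiber is the product of these masses. We have $F(c(v))=t^{r(v)}z_v$ if $v\in\Des(T)$, and $F(c(v))=t^{r(v)}$ otherwise. If $c(v)>1$, we also have $F(c(v)-1)=t^{d(v)}z_v^{\varepsilon(v)}F(c(v))$. The product is therefore $\wt(T)$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{mainthm}}]
Write $\Sigma:=\Sigma(\lambda,\emptyset)$, which is a symmetric function of degree $n$. By (\ref{mult}) and Theorem \ref{compress}, we have
\begin{equation}\label{almost}
\Sigma\cdot\hQ_\nu=\sum_{T\in{\mathcal T}(\lambda,\nu)}\wt(T)\,\hQ_{\mu(T)}\qquad\mbox{for every $\nu$}\,.
\end{equation}
We identify $\Sigma$ by making a convenient choice of $\nu$.

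We work in $L$ variables, and write $\Sigma=\sum_\beta\Sigma_\beta\,x^\beta$. Take $\nu$ with $L$ parts and $\nu_i-\nu_{i+1}>n$ for $1\le i\le L$. Then each $\nu+\beta$ has $L$ distinct positive parts. Moving the symmetric polynomial $\Sigma$ inside the sum (\ref{symm}), we obtain
\begin{equation}\label{far}
\Sigma\cdot\hQ_\nu=\sum_\beta t^{\sum_i(i-1)\beta_i}\,\Sigma_\beta\,\hQ_{\nu+\beta}\,.
\end{equation}

For this $\nu$, a standard tableau with $L$ rows amounts to an arbitrary filling $\phi\::\:\lambda\rightarrow[L]$, where $\phi(v)$ is the row containing $v$. The tableau is admissible if and only if $\phi$ is non-attacking. In that case, for every $v$ we have
\[c(v)>1\,,\qquad d(v)=1\,,\qquad r(v)=\phi(v)-1-e_v(\phi)\,.\]
Suppose that $v^*$ exists. If $\phi(v^*)<\phi(v)$, then $c(v^*)\ge c(v)$. If $\phi(v^*)>\phi(v)$, then $c(v^*)<c(v)-1$. If $\phi(v^*)=\phi(v)$, then $c(v^*)=c(v)-1$, because the entries between $v^*$ and $v$ belong to $W(v)$ and so lie in other rows. It follows that
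\[\wt(T)=\prod_{v=1}^n t^{\phi(v)-1-e_v(\phi)}\,\gamma_v(\phi)\,.\]
Comparing (\ref{almost}) with (\ref{far}), we find $\Sigma=\sum_\phi x^\phi\prod_v t^{-e_v(\phi)}\gamma_v(\phi)$. By (\ref{hhl}), this is $t^{-n(\lambda)}J_\lambda$.

Since $L$ is arbitrary, (\ref{almost}) is the identity (\ref{mainform}) at $t=1/|\F|$. The coefficients on both sides of (\ref{mainform}) are Laurent polynomials in $t$. They agree at infinitely many values of $t$, so they are equal.
\end{proof}

\section{Compressing the Knop-Sahi formula}\label{compjack}

In this section $\lambda=(m^h,1^a)$. We now number its columns from the right, so that their heights are $h_1=\cdots=h_{m-1}=h$ and $h_m=h+a$. We write $(z)_r:=z(z+1)\cdots(z+r-1)$, and $x^C:=\prod_{i\in C}x_i$ for a set $C$.

\subsection{From fillings to sets}

We map a non-attacking filling to the sequence $(C_1,\ldots,C_m)$ of the sets of entries of its columns.

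\begin{proposition}\label{colsets}
Let $C_1,\ldots,C_m$ be sets with $|C_j|=h_j$. The weights in {\rm (\ref{ks})} of the fillings with these column sets add up to
\[h_1!\,\prod_{j=1}^{m-1}\;\sum_{A\subseteq C_j\cap C_{j+1}}(h_{j+1}-|A|)!\,(j\alpha)_{|A|}\,.\]
\end{proposition}

\begin{proof}
The case $m=1$ is clear. Let $1\le j<m$. Fix the entries $y_1,y_2,\ldots$ of column $j+1$, read from the top, and sum the weight between columns $j$ and $j+1$ over the orderings of $C_j$. For $i\le h$, the letter $y_i$ may appear in column $j$ only in a row $\le i$. It contributes $j\alpha+h-i+1$ in row $i$, and $1$ in a higher row. The other letters are not constrained.

Suppose that $k$ of the letters $y_1,\ldots,y_h$ lie in $C_j$, and place them in increasing order of $i$. When $s$ of them have been placed, the next letter $y_i$ can go in row $i$ or in one of $i-1-s$ higher rows. Its total weight is $j\alpha+h-s$, which does not depend on $i$. By the Chu-Vandermonde identity, the sum over the orderings is
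\[(h-k)!\prod_{s=0}^{k-1}(j\alpha+h-s)=\sum_{A\subseteq C_j\cap\{y_1,\ldots,y_h\}}(h-|A|)!\,(j\alpha)_{|A|}\,.\]

For $j+1<m$, this expression does not depend on the ordering of $C_{j+1}$. We can therefore sum over the orderings of $C_1,\ldots,C_{m-1}$ in turn. Finally, $C_m$ has $h!\,(h_m-|A|)!/(h-|A|)!$ orderings in which a given subset $A$ lies in the top $h$ rows.
\end{proof}

\subsection{From sets to power sums}

Let ${\mathcal R}:=\Z[\alpha][p_1,p_2,\ldots,u_1,u_2,\ldots]$, where the $u_i$ are new variables. A \emph{partial permutation} $\pi$ of a finite set $D$ is an injection from a subset of $D$ to $D$. It splits $D$ into cycles and maximal paths, each path ending at an element outside the domain. Given positive integer weights $w$ on $D$, let
\[M_w(\pi):=\prod_{\text{cycles }Z}p_{w(Z)}\prod_{\text{paths }Z}u_{w(Z)}\,,\]
where $w(Z)$ is the total weight of the elements of $Z$. We write $M(\pi)$ when all weights are $1$.

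\begin{definition}
We define operators $\Theta_k$, $\Theta_k^-$, and $\Delta_z$ on ${\mathcal R}$, all linear over $\Z[\alpha][p_1,p_2,\ldots]$. Let $F=u_{l_1}\cdots u_{l_r}$. We set $\Delta_zF:=(z)_r\,F$. If $r>k$, we set $\Theta_kF=\Theta_k^-F=0$. Otherwise, give $[k]$ the weights $w=(l_1+1,\ldots,l_r+1,1,\ldots,1)$, and let
\[\Theta_kF:=\sum_\pi M_w(\pi)\,,\qquad\Theta_k^-F:=\sum_\pi(-1)^{k-|\pi|}M_w(\pi)\,.\]
Here $\pi$ runs over the partial permutations of $[k]$, and $|\pi|$ is the number of cycles and paths of $\pi$. Finally, let
\[K_0:=1\,,\qquad K_{j+1}:=\Theta^-_{h_{j+1}}\Delta_{j\alpha}K_j\quad(0\le j<m)\,.\]
\end{definition}

\begin{proposition}\label{powersums}
Setting all $u_i=0$ in $K_m$ gives $J_\lambda^{(\alpha)}$.
\end{proposition}

\begin{proof}
For a set of letters $A$, define a map $F\mapsto F[A]$ on ${\mathcal R}$, linear over $\Z[\alpha][p_1,p_2,\ldots]$, by
\[(u_{l_1}\cdots u_{l_r})[A]:=\sum_{y}\prod_{i=1}^r x_{y(i)}^{l_i}\,,\]
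where $y$ runs over the bijections from $[r]$ to $A$. This is zero unless $|A|=r$, so $F[\emptyset]$ is the result of setting all $u_i=0$. We claim that
\begin{equation}\label{transfer}
(\Theta_k^-F)[B]=\sum_{C\supseteq B,\;|C|=k}x^C\sum_{A\subseteq C}(k-|A|)!\,F[A]\,.
\end{equation}

It suffices to take $F=u_{l_1}\cdots u_{l_r}$ with $r\le k$. The right-hand side is then the sum of $\prod_i x_{y(i)}^{w(i)}$ over the injective maps $y$ on $[k]$ whose image contains $B$. We may view this as a sum over pairs $(S,y)$, where $y$ is injective and maps $S\subseteq[k]$ bijectively onto $B$. Now replace the injectivity condition by its indicator function $\sum_{g\::\:y\circ g=y}\sgn(g)$, where $g\in S_k$. A permutation $g$ can occur only if each of its cycles contains at most one element of $S$. Restricting $g$ to $[k]\setminus S$ is a bijection from such pairs $(S,g)$ to partial permutations $\pi$. We have $\sgn(g)=(-1)^{k-|\pi|}$, and the sum over $y$ is $M_w(\pi)[B]$. This proves (\ref{transfer}).

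We expand $K_m[\emptyset]$ by applying (\ref{transfer}) $m$ times. The result is the sum over all $(C_1,\ldots,C_m)$ of $x^{C_1}\cdots x^{C_m}$ times the expression in Proposition \ref{colsets}. By (\ref{ks}), this is $J_\lambda^{(\alpha)}$.
\end{proof}

\begin{example}
For $\lambda=(2,2)$, we have $K_1=(p_1^2-p_2)+2(p_1u_1-u_2)+u_1^2$. Hence
\[J_{22}^{(\alpha)}=(p_1^2-p_2)^2+2\alpha\,(p_2p_1^2-2p_3p_1+p_4)+\alpha(\alpha+1)(p_2^2-p_4)\,.\]
\end{example}

\subsection{Comparison with the Young symmetrizer}

Let $D_j$ be the union of columns $1,\ldots,j$. An \emph{open pair} on $D_j$ consists of a row-preserving permutation $\sigma$ and a column-preserving partial permutation $\tau$ of $D_j$. The cells outside the domain of $\tau$ are its \emph{marks}. Let $r_c$ be the number of marks in column $c$. We define two sums over open pairs on $D_j$:
\[Y_j:=\sum_{\text{all marks in column $j$}}M(\sigma\tau)\,,\qquad
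\widetilde{Y}_j:=\sum_{\text{marks in distinct rows}}r_1!\cdots r_j!\,M(\sigma\tau)\,.\]
In particular, $Y_0=\widetilde{Y}_0=1$. Note that $r_1!\cdots r_j!$ is the number of extensions of $\tau$ to a column-preserving permutation. Thus
\begin{equation}\label{closed}
\widetilde{Y}_j=\sum_{\sigma,\tau,S}M(\sigma\tau|_{D_j\setminus S})\,,
\end{equation}
where $\sigma$ and $\tau$ are now permutations of $D_j$ preserving the rows and the columns, respectively, and $S\subseteq D_j$ has at most one cell in each row. Inequalities between polynomials are understood coefficientwise.

\begin{lemma}\label{addcol}
For $0\le j<m$, we have $Y_{j+1}=\Theta_{h_{j+1}}\widetilde{Y}_j$.
\end{lemma}

\begin{proof}
For $s\in D_j$, let $\hat{s}$ be the cell of column $j+1$ in the same row. Every row-preserving permutation of $D_{j+1}$ can be written uniquely as $\iota_S\sigma$, where $\sigma$ and $S$ are as in (\ref{closed}), and $\iota_S$ is the product of the transpositions $(s,\hat{s})$ for $s\in S$. So $Y_{j+1}$ is the sum of $M(G)$ for $G=\iota_S\,\sigma\tau\,\tau_0$, where $(\sigma,\tau,S)$ is as in (\ref{closed}) and $\tau_0$ is a partial permutation of column $j+1$. Each factor is extended by the identity to the columns on which it was not defined.

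Fix $(\sigma,\tau,S)$, and put $g:=\sigma\tau$. For $s\in S$, let $l(s)$ be the least $l\ge1$ with $g^ls\in S$. Then $M(g|_{D_j\setminus S})=p_\rho\prod_{s\in S}u_{l(s)}$, where $\rho$ lists the lengths of the cycles of $g$ in $D_j$ that avoid $S$. These cycles are also cycles of $G$.

We partition the remaining cells into sequences $B(y)$, indexed by the cells $y$ of column $j+1$. For $s\in S$, let
\[B(\hat{s}):=\bigl(s,\,gs,\,\ldots,\,g^{l(s)-1}s,\,\widehat{g^{l(s)}s}\,\bigr)\,,\]
and for all other $y$ let $B(y):=(y)$. The last cell of $B(y)$ is $\zeta(y)$, for some permutation $\zeta$ of column $j+1$. The map $G$ moves along each sequence. It sends the last cell of $B(y)$ to the first cell of $B(\tau_0\zeta(y))$ if $\tau_0\zeta(y)$ is defined, and it is undefined there otherwise. Hence $M(G)=p_\rho\,M_w(\tau_0\zeta)$, where $w(y)$ is the length of $B(y)$. These lengths are the numbers $l(s)+1$, together with ones. As $\tau_0$ runs over all partial permutations, so does $\tau_0\zeta$.
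\end{proof}

The next proof uses the classical exchange of two matchings along alternating paths (Kempe chains).

\begin{lemma}\label{switch}
For $0\le j<m$, we have $\widetilde{Y}_j\ge\Delta_jY_j$.
\end{lemma}

\begin{proof}
We may assume $j\ge1$. Note that $D_j$ is a rectangle. Take an open pair whose marks lie in column $j$, in a set of rows $I$, and take a function $b\::\:I\rightarrow[j]$. We will construct an open pair with the same monomial $M(\sigma\tau)$, whose marks are in row $i$ and column $b(i)$, for $i\in I$. The construction will be injective. This proves the lemma, because
\[\sum_{b\::\:I\rightarrow[j]}\;\prod_{c=1}^j|b^{-1}(c)|!=|I|!\,\binom{j+|I|-1}{|I|}=(j)_{|I|}\,.\]

We treat the columns $c=1,\ldots,j-1$ in turn. At the start of stage $c$, column $c$ has no marks. Form a bipartite multigraph with two vertices $i^+$ and $i^-$ for each row $i$. Each unmarked cell $x$ in column $c$ or $j$ gives an edge between $i^+$ and $k^-$, where $i$ and $k$ are the rows of $x$ and $\tau(x)$. The edges from column $c$ form a perfect matching. Those from column $j$ form a matching that misses $i^+$ exactly when row $i$ has a mark in column $j$. For such a row, the component of $i^+$ is a path starting at $i^+$. Every later vertex $k^+$ on this path is reached by an edge from column $j$, so row $k$ has no mark in column $j$.

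Let $\Gamma$ be the union of the components of the vertices $i^+$ with $b(i)=c$. Let $\xi$ be the involution of $D_j$ that exchanges the cells of columns $c$ and $j$ in the rows $i$ with $i^+\in\Gamma$. Define $\eta$ in the same way, using the rows with $i^-\in\Gamma$. We replace $(\sigma,\tau)$ by $(\xi\sigma\eta,\,\eta\tau\xi)$.

Every edge has both ends or no end in $\Gamma$. Therefore $\eta\tau\xi$ preserves the columns, and it defines the same multigraph. The new product is $\xi(\sigma\tau)\xi$, so $M$ is unchanged. The new marks are the images of the old ones under $\xi$. By the description of the components, the marks in the rows $b^{-1}(c)$ move to column $c$, and no other mark moves.

The final pair determines $I$ and $b$. Each stage preserves its multigraph, and hence its set $\Gamma$, so it is undone by the same replacement. Undoing the stages in reverse order recovers the original pair.
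\end{proof}

For $F\in{\mathcal R}$, let $\|F\|$ be the polynomial obtained by replacing each integer coefficient of $F$ by its absolute value, and then setting $\alpha=1$.

\begin{theorem}\label{bound}
For $0\le j\le m$, we have $\|K_j\|\le Y_j$.
\end{theorem}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. The polynomial $(j\alpha)_r$ has nonnegative coefficients, with sum $(j)_r$. The operators $\Theta_k$ and $\Delta_j$ preserve coefficientwise inequalities. By Lemmas \ref{switch} and \ref{addcol}, we obtain
\[\|K_{j+1}\|\le\Theta_{h_{j+1}}\Delta_j\|K_j\|\le\Theta_{h_{j+1}}\Delta_jY_j\le\Theta_{h_{j+1}}\widetilde{Y}_j=Y_{j+1}\,.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{jackthm}}]
Set all $u_i=0$ in the inequality $\|K_m\|\le Y_m$. By Proposition \ref{powersums}, the coefficients $\theta^\lambda_\rho(\alpha)$ of the $p_\rho$ in $J_\lambda^{(\alpha)}$ lie in $\Z[\alpha]$, and
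\begin{equation}\label{norm}
\|J_\lambda^{(\alpha)}\|\le\sum_{\sigma\in R(\lambda),\;\tau\in C(\lambda)}p_{\sigma\tau}\,.
\end{equation}
By the duality $\theta_\rho^{\lambda'}(\alpha)=(-\alpha)^{|\lambda|-\ell(\rho)}\theta_\rho^\lambda(1/\alpha)$ of \cite[VI.10]{mac}, both sides of (\ref{norm}) are unchanged when $\lambda$ is transposed. The coefficients for $\lambda'$ are polynomials in $\alpha$ by (\ref{ks}), so they also lie in $\Z[\alpha]$. Thus integrality and (\ref{norm}) hold for both families in the theorem.

Fix $\lambda$ in either family, and fix $\rho$. Let $a^+$ be the sum of the positive coefficients of $\theta^\lambda_\rho$, and $-a^-$ the sum of the negative ones. Let $n^\pm$ be the number of pairs $(\sigma,\tau)$ with $\sigma\tau$ of cycle type $\rho$ and $\sgn(\tau)=\pm1$. Formula (\ref{young}) gives $a^+-a^-=n^+-n^-$, and (\ref{norm}) gives $a^++a^-\le n^++n^-$. Hence
\[n^+-a^+=n^--a^-\ge0\,.\]
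We can therefore assign the monomials $\pm\alpha^i$ of $\theta^\lambda_\rho$, counted with multiplicity, to distinct pairs of the same sign, and set $f=i$ on those pairs. On the remaining pairs we set $f=0$. There are equally many of each sign, so their contributions cancel. This proves (\ref{hanlon}).
\end{proof}

\begin{remark}
The proof establishes the existence of $f$, but it does not give a closed form for it. The restriction on the shape is used twice. In Proposition \ref{colsets}, it makes the sum over the orderings of one column independent of the ordering of the next. In Lemma \ref{switch}, it prevents an alternating path from reaching a row that is missing from one of the two columns. We have not found substitutes for these two steps for a general shape.
\end{remark}

\end{document}
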